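\documentclass{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}\def\R{\mathbb R}\def\P{\mathbb P}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\Im{\mathop{\rm Im}}\def\Re{\mathop{\rm Re}}
\def\qed{\nopagebreak\par\hfill{\bf Q. E. D.}\par}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\sloppy
\title{On the algebraic automorphisms of semi-algebraic bounded domains with arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\parskip 1.5mm

\section{Introduction}

For a domain $D\subset\C^n$ we write $Aut(D)$ for its group of biholomorphic self-maps, and for $v\in D$ we put $C_v(f):=(f(v),f'(v))\in D\times Gl(n)$. Our starting point is the following classical result (see \cite{N}).

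\begin{Th}[H.~Cartan]\label{cartan}
If $D$ is biholomorphic to a bounded domain, then $Aut(D)$ with the compact-open topology is a Lie group acting real analytically on $D$, and each $C_v$ is a homeomorphism onto its image.
\end{Th}

A holomorphic function $h$ is {\bf algebraic of degree at most $d$} if $P(z,h(z))\equiv0$ for a nonzero polynomial $P$ of degree at most $d$. For maps this is required of every component. The algebraic automorphisms form a subgroup $Aut_a(D)\subset Aut(D)$. We are interested in this subgroup when $D$ is {\bf semi-algebraic}, i.e.\ described by finitely many real polynomial equations and inequalities. In that case $Aut_a(D)$ consists of the automorphisms with semi-algebraic graph (Lemmas~\ref{fixed} and~\ref{family}).

\begin{Def}
A {\bf Nash map} is a real analytic map with semi-algebraic graph. An {\bf affine Nash group} is a semi-algebraic real analytic submanifold of some $\R^N$ together with a group law for which $(x,y)\mapsto xy^{-1}$ is a Nash map.
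\end{Def}

Zaitsev (\cite{Z1}, Theorem~1.3) proved that, for a bounded semi-algebraic domain, $Aut_a(D)$ is closed in $Aut(D)$ and is an affine Nash group, {\em provided that $n>1$ and that $\partial D$ has a smooth point with non-degenerate Levi form}. His proof rests on Webster's reflection method \cite{W}. The same hypothesis appears in the later applications \cite{HZ} and (\cite{Z2}, Corollary~1.4). It excludes all plane domains, all products and all analytic polyhedra. The following examples indicate what changes without it.

{\bf Example 1.} Near the origin the hyperplane $\Im z_1=0$ is preserved by the maps $(z_1+z_1^k,z_2,\ldots,z_n)$, whose degrees are unbounded. So no local argument at a Levi-flat boundary point can control the degree of an automorphism.

{\bf Example 2.} The sector $D_\beta=\{0<\arg z<\pi\beta\}$, $0<\beta<2$, is semi-algebraic and is M\"obius equivalent to a bounded domain. Its automorphism group is $PSL_2(\R)$. For irrational $\beta$ only the maps $\lambda z$ and $\lambda e^{i\pi\beta}/z$, $\lambda>0$, are algebraic (see the end of section~\ref{trans}). For rational $\beta$ all automorphisms are algebraic, and $D_{1/q}$ has the automorphism $(z^q+1)^{1/q}$ of degree $q$. Thus $Aut_a(D)$ may be smaller than $Aut(D)$, and the degrees of its elements cannot be bounded in terms of the degree of the boundary.

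{\bf Example 3.} Let $\wp$ be the Weierstra\ss\ function of the lattice $\Z+i\Z$, and let $D=\wp(B)$, where $B$ is a small disc about a generic point. The rotation of $B$ through the angle $\theta$ induces an algebraic automorphism of $D$ exactly when $e^{i\theta}\in\Q(i)$. Hence $Aut_a(D)$ need not be closed if the boundary is only real analytic.

Our main result says that for semi-algebraic domains both of Zaitsev's hypotheses can be dropped.

\begin{Th}\label{main}
Let $D\subset\C^n$, $n\ge1$, be any semi-algebraic domain which is bounded, or biholomorphic to a bounded domain. Then
\begin{enumerate}
\item $Aut_a(D)$ is a closed Lie subgroup of $Aut(D)$;
\item there is exactly one affine Nash group structure on $Aut_a(D)$ for which the action $Aut_a(D)\times D\to D$ is Nash;
\item for every $v\in D$ the map $C_v$ is a Nash isomorphism of $Aut_a(D)$ onto a Nash submanifold of $D\times Gl(n)$.
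\end{enumerate}
\end{Th}

\begin{Cor}
For such $D$ the group $Aut_a(D)$ has finitely many connected components. If it is dense in $Aut(D)$, then every automorphism is algebraic and $Aut(D)$ is an affine Nash group.
\end{Cor}

The substance of Theorem~\ref{main} is a bound for degrees, which holds under a weaker assumption. By a {\bf punctured curve} we mean an irreducible complex algebraic curve from which finitely many points are removed. Bounded holomorphic functions are constant on a punctured curve, so the domains of Theorem~\ref{main} contain none.

\begin{Th}\label{deg}
Let $D\subset\C^n$ be a semi-algebraic domain which contains no punctured curve. Then the elements of $Aut_a(D)$ have bounded degree.
\end{Th}

Some assumption is needed here: the product of the unit disc with $\C^*$ has the automorphisms $(z_1,(z_1+2)^kz_2)$.

The hardest case is dimension one, where we obtain a classification. For non-constant meromorphic functions on a connected set we write $\phi\sim\psi$ if they are algebraically dependent. This is an equivalence relation.

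\begin{Th}\label{curve}
Let $w$ be a non-constant rational function on a smooth projective curve $X$, and let $Y\subset X$ be a semi-algebraic domain whose complement has no isolated points. Put $Aut_a(Y):=\{f\in Aut(Y)\mid w\circ f\sim w\}$.
\begin{enumerate}
\item The irreducible relations between $w$ and $w\circ f$, $f\in Aut_a(Y)$, have bounded degree.
\item If $Y\ne X$ and $Aut_a(Y)$ is infinite, then $Aut_a(Y)$ is one of the groups $PSL_2(\R)$, $\R\rtimes\Z_2$, $O(2)$. Moreover, $Y$ has a universal covering $F$ by a disc, a half-plane or a strip such that $w\circ F(u)$ is algebraically dependent on $u$, on some $e^{\kappa u}$, or on some $\wp(u)$.
\end{enumerate}
\end{Th}

{\bf Remark.} Two related lines of work should be mentioned. Algebraicity of local maps between real algebraic hypersurfaces was extended beyond the Levi-non-degenerate case by Baouendi and Rothschild \cite{BRo}, under a condition which still excludes products and Levi-flat hypersurfaces. Semi-algebraic bounded domains with a compact quotient were recently shown to be symmetric \cite{O}, which answers a question of Koll\'ar and Pardon \cite{KP}. Neither result is used below.

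\section{Semi-algebraic sets and algebraic functions}\label{pre}

From \cite{BR} we use the Tarski-Seidenberg theorem (a first-order formula over $\R$ defines a semi-algebraic set), finiteness of the number of components, cylindrical decomposition, triangulation, and Hardt's theorem that a continuous semi-algebraic map is trivial over each piece of a finite semi-algebraic partition of its image.

The degree of an algebraic function is not changed by analytic continuation. By elimination, the following operations give results whose degree is bounded in terms of the degrees of the data: rational operations, taking a root of a nonzero polynomial with algebraic coefficients, restriction to an affine subspace, inversion of a locally biholomorphic map, and composition with such a map. Algebraic functions are algebraically dependent if and only if their differentials are everywhere dependent. If $h\not\equiv0$ has degree at most $d$, the term $P(z,0)$ of its irreducible equation is a nonzero polynomial divisible by $h$. Hence the zeros of $h$ lie in a proper algebraic subset and have order at most $d$.

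\begin{Lemma}\label{fixed}
The holomorphic functions whose graphs are fibres of one semi-algebraic family have bounded degree.
\end{Lemma}

{\bf Proof.} The graphs of $\Re h$ and $\Im h$ are fibres of fixed families and have no interior points. So they satisfy nontrivial equations of bounded degree. This gives $P(z,\bar z,h(z))\equiv0$ with $P\ne0$ of bounded degree. Then $P(z,\zeta,h(z))\equiv0$ for independent $z,\zeta$, and we take a nonzero coefficient of $P$ with respect to $\zeta$. \qed

\begin{Lemma}\label{family}
Let $D$ be a semi-algebraic domain and let $d$ be given. There are a semi-algebraic set $A$ and a semi-algebraic map $(a,z)\mapsto f_a(z)$ on $A\times D$ such that the $f_a$ are precisely the holomorphic maps $D\to\C^n$ of degree at most $d$.
\end{Lemma}

{\bf Proof.} Let $P=(P_1,\ldots,P_n)$ run through the tuples of nonzero polynomials of degree at most $d$. Choose a cylindrical decomposition of the space of $(P,z,z^*)$ adapted to the condition $z\in D$ and to
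$$E:=\{(P,z,z^*)\mid z\in D,\ P_j(z,z^*_j)=0\hbox{ for all }j\}.$$
Fix $P$. Over an open cell in $D$ the set $E_P$ has finite generic fibres, so it is a finite disjoint union of cells which are graphs of continuous maps. A continuous map with graph in $E_P$ agrees there with one of them. Its graph is therefore the closure in $D\times\C^n$ of the fibre over $P$ of a union of cells. There are finitely many such unions. For each of them, the condition on $P$ that this closure be the graph of a holomorphic map is of first order. \qed

The last lemma is a quantitative form of the argument of Bochner and Martin \cite{BM} on separate algebraicity.

\begin{Lemma}\label{sep}
Let $h$ be holomorphic in a polydisc with coordinates $x_1,\ldots,x_n$, $n\ge2$, and of degree at most $d$ on all slices $x_1={\rm const}$ and $x_2={\rm const}$. Then $h$ is algebraic of degree bounded in terms of $d$ and $n$.
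\end{Lemma}

{\bf Proof.} Write $x=(x_1,\hat x)$. Every line $\hat x={\rm const}$ lies in a slice $x_2={\rm const}$. Hence on each such line the monomials $m_j=x_1^ah^b$, $a,b\le d$, are linearly dependent. Among the minors $\det(m_j(c_i,\hat x))$, where the $c_i$ are constants, choose one of maximal size which is not identically zero. It omits some $m_j$. Bordering it by this column and by the row $c=x_1$ gives a vanishing determinant. This is a nontrivial relation $\sum\Delta_j(\hat x)m_j=0$. The $\Delta_j$ are polynomials in the functions $h(c_i,\hat x)$, so they have bounded degree, and then so does $h$. \qed

\section{A scheme of the proof}

In section~\ref{refl} we deduce Theorem~\ref{deg} from Theorem~\ref{curve}. Each smooth piece of $\partial D$ carries algebraic functions whose level sets are Segre varieties. Continued into $D$, these functions give $n$ local coordinates, so it suffices to bound the degree of $y\circ f$ for each such function $y$. If the piece is not Levi-flat, a variant of Webster's method does this. If it is Levi-flat, the automorphisms act on a space of leaves, which is a semi-algebraic domain in a curve. This step is in the spirit of the characteristic decompositions of Remmert and Stein \cite{RS} and of Stein's complex bases \cite{St}.

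Theorem~\ref{curve} is proved in sections~\ref{mon} and~\ref{trans}. By Schwarz reflection the uniformizing function of $Y$ continues to the whole plane, a priori with infinitely many branches. We show that it has only finitely many. For this we complete its monodromy group to a locally compact group and apply Willis' theory of tidy subgroups \cite{Wi1,Wi2}. The relevance of that theory to iterated algebraic functions was pointed out by Chatzidakis and Hrushovski \cite{CH}. A symmetric function of the branches is then meromorphic on $\C$, and we identify it by its growth.

In section~\ref{nash} we pass from bounded degree to Theorem~\ref{main}, following the pattern of \cite{Z1}.

\section{Reflection principle}\label{refl}

\subsection{Faces and Segre functions}

Let $D$ be a semi-algebraic domain. Up to a set of dimension at most $2n-2$, its boundary is covered by the zero sets of finitely many irreducible real polynomials $r_i(z,\bar z)$, each zero set having dimension $2n-1$. The $r_i$ are then irreducible over $\C$. After a linear change of coordinates each of them involves $\bar z_n$. Call $p\in\partial D$ {\em regular} if, for some $i$, we have $\partial D=\{r_i=0\}$ near $p$ and $\partial r_i/\partial\bar z_n(p)\ne0$. The remaining boundary points form a semi-algebraic set of dimension at most $2n-2$.

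A small ball $B$ about a regular point $p$ is divided by $\partial D$ into two sides. A side $B^+$ which lies in $D$ is called a {\bf face}; at least one side does. Near $(p,\bar p)$ the complexification ${\cal H}=\{r_i(z,\zeta)=0\}$ is a graph
$$\zeta_n=\rho(z,\zeta'),\qquad z\in B,\quad \zeta'=(\zeta_1,\ldots,\zeta_{n-1})\in B',$$
where $B'$ is a ball, $\rho$ is algebraic and $d_z\rho\ne0$. The functions $\rho(\cdot,\zeta')$ are the {\bf Segre functions} of the face. Their level sets are the Segre varieties $Q_\zeta=\{z\mid(z,\zeta)\in{\cal H}\}$.

We call the face {\bf flat} if any two of its Segre functions have everywhere dependent differentials. This means that the tangent space $T_zQ_\zeta$ depends only on $z$, so that the Segre varieties form a foliation. Flatness is the vanishing of the Levi form, and it can be tested near any point. For $n=1$ every face is flat.

\begin{Lemma}\label{ext}
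Let $f\in Aut_a(D)$ and let $\tilde B^+$ be a face. There is a face $B^+$ such that $f|_{B^+}$ extends to a biholomorphic map of $B$ into $\tilde B$ which takes $B^+$ into $\tilde B^+$, and such that $f\times\bar f$ takes $\cal H$ into $\tilde{\cal H}$ near $(p,\bar p)$. In particular, both faces are flat or both are not, and in the first case $f$ respects their foliations.
\end{Lemma}

{\bf Proof.} Outside a proper complex algebraic set all branches of $f^{-1}$ are locally biholomorphic. Such a set contains no real hypersurface. So $f^{-1}|_{\tilde B^+}$ extends biholomorphically across some point of $\partial D\cap\tilde B$. The extension maps $\partial D$ to a real hypersurface in $\partial D$, and this hypersurface contains a regular point $p$. Near $p$ the function $\tilde r(f(z),\bar f(\bar z))$ is an analytic multiple of $r(z,\bar z)$, where $r,\tilde r$ are the polynomials of the two faces. It remains to replace $\bar z$ by $\zeta$. \qed

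Let $\cal Y$ be the set of germs obtained from Segre functions by continuation along paths in $D$ which start in the corresponding face.

\begin{Prop}\label{enough}
If $D$ contains no punctured curve, then at some point of $D$ there are $n$ germs in $\cal Y$ with independent differentials.
\end{Prop}

{\bf Proof.} Let $y_1,\ldots,y_\nu\in\cal Y$ be germs at one point with independent differentials, with $\nu$ as large as possible. Suppose $\nu<n$. Add coordinate functions to obtain local coordinates $y_1,\ldots,y_n$. In the Zariski closure of their graph choose a smooth Zariski open set $V$ on which both the projection $\tau\colon V\to\C^n$ and $(y_1,\ldots,y_n)$ are locally biholomorphic. Let $\tilde D$ be a component of $\tau^{-1}(D)$ which meets the original graph. Its boundary in $V$ lies over $\partial D$. Write this boundary as $E_1\cup E_2$, where $E_1$ is the part over regular points, and put $y'=(y_1,\ldots,y_{n-1})$.

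Near a point of $E_1$ the set $\tilde D$ contains the lift of a face. Since $\tilde D$ is connected, the germs of $y_1,\ldots,y_\nu$ on this lift belong to $\cal Y$. By maximality, the vector field $\partial/\partial y_n$ annihilates all Segre functions of the face. It therefore annihilates $\rho(z,\bar z')-\bar z_n$, which is a nonvanishing multiple of $r_i$. So the real and imaginary parts of this field are tangent to $E_1$. Hence $y'|_{E_1}$ has real rank at most $2n-3$, and $y'(E_1)$ has measure zero in $\C^{n-1}$. (For $n=1$ this means that $E_1$ is empty.) Further, $E_2$ is semi-algebraic of dimension at most $2n-2$, so almost all fibres of $y'|_{E_2}$ are finite.

Thus for almost every $c\in y'(\tilde D)$ the smooth algebraic curve $\{y'=c\}$ meets the boundary of $\tilde D$ in a finite set. A component of this curve which meets $\tilde D$ stays connected when that set is removed, and so lies in $\tilde D$ up to finitely many points. Projecting by $\tau$ we obtain a punctured curve in $D$. \qed

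\begin{Prop}\label{one}
For every Segre function $y$ there is a subgroup $\Gamma\subset Aut_a(D)$ of finite index such that the functions $y\circ f$, $f\in\Gamma$, have bounded degree.
\end{Prop}

{\bf Proof of Theorem~\ref{deg}.} Let ${\bf y}=(y_1,\ldots,y_n)$ be the germs of Proposition~\ref{enough}. If $y_j$ is the continuation of a Segre function $y$ along a path $c$ in $D$, then $y_j\circ f$ is the continuation of $y\circ f$ along $f^{-1}\circ c$. By Proposition~\ref{one}, ${\bf y}\circ f$ has bounded degree for $f$ in a subgroup of finite index. The same then holds for $f={\bf y}^{-1}\circ({\bf y}\circ f)$. Composing with finitely many coset representatives we obtain the theorem. \qed

It remains to prove Proposition~\ref{one}.

\subsection{The case of a non-flat face}

Here we can take $\Gamma=Aut_a(D)$. Let $y=\tilde\rho(\cdot,\eta')$ belong to the non-flat face $\tilde B^+$. Given $f$, let $B^+$ be the face of Lemma~\ref{ext}. Put $R_z=\{\zeta\mid(z,\zeta)\in{\cal H}\}$, and define $\tilde R_{z^*}$ similarly. Choose $k$ larger than the degrees of all differences $\tilde\rho(z^*,\cdot)-\tilde\rho(z^{**},\cdot)$ with $z^*,z^{**}\in\tilde B$. This $k$ does not depend on $f$.

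Fix $\zeta$ near $\bar p$, and let $J$ be the $k$-jet of $\bar f$ at $\zeta$. For $z\in Q_\zeta$ near $p$ and $z^*\in\tilde B$ consider the condition
\begin{equation}\label{jet}
J\hbox{ takes the $k$-jet of $R_z$ at $\zeta$ to the $k$-jet of $\tilde R_{z^*}$ at $\bar f(\zeta)$.}
\end{equation}
It holds for $z^*=f(z)$. If it holds for $z^*$, then $\tilde\rho(z^*,\cdot)-\tilde\rho(f(z),\cdot)$ vanishes to order greater than $k$ at a point, hence identically. Therefore $y(f(z))$ is the common value of $y(z^*)$ for all solutions $z^*$ of (\ref{jet}).

Locally $\rho$ is the unique root, in a small disc, of one of the finitely many equations $r_i=0$. So the graph of $y\circ f$ over a small piece of $Q_\zeta$ is defined by one of finitely many first-order formulas, in which $\zeta$, $J$ and the centres and radii of some balls are parameters.

Since $B^+$ is not flat, there are $\zeta_1',\zeta_2'$ near $\bar p'$ such that $x_j=\rho(\cdot,\zeta_j')$, $j=1,2$, have independent differentials at a point near $p$. Complete them to local coordinates $x$ by $n-2$ of the $z_j$. These coordinates have degree bounded independently of $f$, and the slices $x_1={\rm const}$, $x_2={\rm const}$ are Segre varieties. By Lemma~\ref{fixed}, $y\circ f$ has bounded degree on the slices. Lemma~\ref{sep} finishes the proof. \qed

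\subsection{The case of a flat face}

In this subsection we assume Theorem~\ref{curve}. Let $y$ belong to a flat face $B^+$ with polynomial $r_i$.

{\em The web.} Identify the projectivized cotangent bundle of $\C^n$ with $\C^n\times\P^{n-1}$. The graph of $z\mapsto[dy(z)]$ has an irreducible $n$-dimensional Zariski closure $W_i$. It depends only on $i$, because it is the closure of the image of the irreducible variety $\{r_i(z,\zeta)=0\}$ under $(z,\zeta)\mapsto(z,[d_zr_i])$. The graph over $B^+$ lies in one irreducible component of the analytic set $W_i\cap(D\times\P^{n-1})$. We call this component the {\em sheet} of the face. By semi-algebraicity the flat faces have only finitely many sheets.

Every $f\in Aut_a(D)$ induces an automorphism $\tilde f$ of $D\times\P^{n-1}$. By Lemma~\ref{ext} and irreducibility, $\tilde f$ permutes the sheets. Let $\Gamma$ be the stabilizer of the sheet of $B^+$. It has finite index.

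At its generic point $(z,[\xi])$ the variety $W_i$ carries the tangent hyperplane $\ker\xi$, and the maps $\tilde f$ respect these hyperplanes. The function $y$ is a local first integral of this field of hyperplanes, and it is algebraic over $\C(W_i)$. By continuation, all its conjugates are first integrals. So are the coefficients of its minimal polynomial, and one of them, $w\in\C(W_i)$, is not constant. We have $y\sim w$. It is thus enough to bound the degree of the relation between $w$ and $w\circ\tilde f$ for $f\in\Gamma$.

Choose an algebraic hypersurface in $\C^n$ outside of which $W_i$ is an unramified covering and $w$ is a holomorphic submersion. Let $\Omega$ be the part of our sheet over its complement. This is a connected semi-algebraic manifold. Let $\cal N$ be the field of functions which are holomorphic on $\Omega$ outside some proper algebraic subset of $W_i$ and are algebraic over $\C(w)$. The group $\Gamma$ acts on $\cal N$. Indeed, $h\circ\tilde f$ is again algebraic, it is defined outside the zeros of a nonzero algebraic function, and its differential is proportional to $dw$. Outside finitely many fibres of $w$, each $h\in\cal N$ extends holomorphically and is locally a function of $w$.

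{\em The space of leaves.} By Hardt's theorem, a dense part of $w(\Omega)$ is a finite union of disjoint domains $C_a$ over which $w$ is trivial. Each of the finitely many components $\Omega_{ab}$ of $w^{-1}(C_a)$ has connected fibres. So $h=h_{ab}\circ w$ on $\Omega_{ab}$, and $h\mapsto h_{ab}$ embeds $\cal N$ in the meromorphic functions on $C_a$. Choose a finitely generated field $K$ with $\C(w)\subset K\subset\cal N$ such that any two embeddings with the same index $a$ which agree on $K$ agree on $\cal N$.

Write $K=\C(X)$ with $X$ a smooth projective curve. After removing finitely many fibres of $w$ from $\Omega$ we obtain a domain $\Omega'$ and a semi-algebraic holomorphic submersion $\pi\colon\Omega'\to X$. Let $Y$ be the union of $\pi(\Omega')$ and the finitely many isolated points of its complement. Then $Y$ is a semi-algebraic domain whose complement has no isolated points.

We claim that every $h\in\cal N$ is of the form $h_Y\circ\pi$ with $h_Y$ meromorphic on $Y$. Let $s,s'$ be two local sections of $\pi$ over a small disc which avoids the finitely many exceptional values for $h$. Over a smaller disc they take values in some $\Omega_{ab}$ and $\Omega_{ab'}$. The two corresponding embeddings agree on $K$, hence on $\cal N$. So $h\circ s=h\circ s'$ on the smaller disc, and therefore on the original one. Thus $h_Y$ is defined and holomorphic on $Y$ outside a finite set. Being algebraic over $K$, it is meromorphic on $Y$.

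Now let $f\in\Gamma$. Applying the claim to $h\circ\tilde f$, $h\in K$, we obtain a non-constant holomorphic map $f_Y\colon Y\to X$ with $\pi\circ\tilde f=f_Y\circ\pi$. The points of $\Omega'$ which $\tilde f$ does not map into $\Omega'$ lie in a proper algebraic subset. This subset contains open pieces of only finitely many fibres of $w$. Hence $f_Y$ maps all but finitely many points of $Y$ into $Y$. Since $f_Y$ is open and $X\setminus Y$ has no isolated points, $f_Y(Y)\subset Y$. The map $(f^{-1})_Y$ is inverse to $f_Y$, so $f_Y\in Aut_a(Y)$. Theorem~\ref{curve} gives the required bound. \qed

\section{Monodromy in dimension one}\label{mon}

We begin the proof of Theorem~\ref{curve}. If $Y=X$, then $w\circ f$ is a rational function of the same degree as $w$, and the theorem follows. If $Aut_a(Y)$ is finite there is nothing to prove. So let $Y\ne X$ and let $Aut_a(Y)$ be infinite.

\subsection{Uniformization and reflection}

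The boundary of $Y$ is a finite graph with analytic edges and without isolated vertices. Hence $Y$ is conformally the interior of a compact bordered Riemann surface. As $Aut(Y)$ is infinite, $Y$ is a disc or an annulus. A subgroup of $PSL_2(\R)$ without parabolic and hyperbolic elements has a fixed point in the disc (\cite{Be}, \S4.3). We therefore obtain a domain $S=\{0<\Im u<\ell\}$, a holomorphic map $F\colon S\to Y$, and a countable group $T$ with $\Z\subset T\subset\R$ whose translations induce elements of $Aut_a(Y)$, such that one of the following holds:
\begin{itemize}
\item[(a)] $\ell=\infty$, $F$ is biholomorphic, $T=\Z$;
\item[(b)] $\ell<\infty$, $F$ is biholomorphic, $T=\Z$;
\item[(c)] $\ell=\infty$, $F(u)=F_0(e^{2\pi iu})$ with $F_0$ a biholomorphic map of the unit disc onto $Y$, and $T$ is dense;
\item[(d)] $\ell<\infty$, $F$ is a covering with deck group $\Z$, and $T$ is dense.
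\end{itemize}

Put $\varphi:=w\circ F$. Then $\varphi(\cdot+t)\sim\varphi$ for $t\in T$. By the theorems of Carath\'eodory and Schwarz (see \cite{Po}), $\varphi$ has the following properties, where in cases (c) and (d) points are counted modulo $\Z$. It extends continuously to $\bar S$ and takes each value there a bounded number of times. It maps $\partial S$ into a real algebraic curve. It extends meromorphically across $\partial S$ except at finitely many points, which we call corners.

The reflections in the boundary lines of $S$ generate a tiling of $\C$ by strips or half-planes $S_j$. Let $\varphi_j$ be the meromorphic function on $S_j$ obtained by transporting $\varphi$, with complex conjugation at each reflection. Put $b:=2i\ell$ if $\ell<\infty$ and $b:=0$ otherwise, and let $\Delta:=T+\Z b$.

For $p\in\partial S_j$ there is $t\in T$ such that $p+t$ is not a corner. Then $\chi=\varphi_j(\cdot+t)$ is meromorphic on a disc about $p$. The equation of the real algebraic curve shows that $\chi$ is algebraically dependent on its own reflection. Consequently, on each side of the line, $\chi$ is algebraically dependent on the function of the adjacent tile.

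We call the $\varphi_j$ and these functions $\chi$ {\em charts}. Any two charts are algebraically dependent where they overlap. A meromorphic germ is {\bf admissible} if it is algebraic over $\C(\chi)$ for a chart $\chi$. Admissibility is preserved by meromorphic continuation, by the translations in $\Delta$ and by the reflections.

\begin{Prop}\label{global}
There is a non-constant admissible meromorphic function $\Phi$ on $\C$. In cases (c) and (d) it can be chosen with period $1$.
\end{Prop}

The proof occupies the rest of this section.

\subsection{The monodromy group}

Consider all germs obtained from $\varphi$ by meromorphic continuation and by translations in $\Delta$. Over each point there are countably many of them (Poincar\'e-Volterra). Cover $\C$ by countably many discs, each relatively compact in the domain of a chart $\chi$. On such a disc each of our germs satisfies an irreducible equation over $\C(\chi)$, whose roots have finitely many singular points in the disc. Only countably many equations occur. So there is a countable $\Delta$-invariant set $\Sigma$ such that all our germs continue along all paths in $\C\setminus\Sigma$.

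Choose $u_0\in S$ so that the horizontal and the vertical line through $u_0$ miss $\Sigma$. Let $\Psi$ be the set of our germs at $u_0$. A path $c$ in $\C\setminus\Sigma$ from $u_0$ to $u_0+\delta$, $\delta\in\Delta$, defines a permutation $[c]$ of $\Psi$: continue along $c$, and translate back to $u_0$. We call $\Im\delta$ the {\em level} of $c$. The pairs $([c],\Im\delta)$ form a subgroup $H$ of $Sym(\Psi)\times\R$. We give $Sym(\Psi)$ the topology of pointwise convergence and $\R$ the discrete topology, and we let $G$ be the closure of $H$.

The elements of $G$ preserve polynomial relations, and any two elements of $\Psi$ are algebraically dependent. So the stabilizer of any $\psi\in\Psi$ has finite orbits, and its elements of level $0$ form a compact open subgroup. Hence $G$ is a totally disconnected locally compact group. A subgroup of level $0$ is relatively compact if and only if its orbits are finite.

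Let $L\subset H$ be the normal subgroup given by closed paths. For $t\in T$ let $\hat t\in H$ be given by the segment $[u_0,u_0+t]$. Let $g\in H$ be given by $[u_0,u_0+b]$, and put $\alpha:=\hat1$.

To prove Proposition~\ref{global} it suffices to show that
\begin{equation}\label{goal}
\hbox{$L$ in cases (a), (b), and $L\langle\alpha\rangle$ in cases (c), (d), is relatively compact.}
\end{equation}
Indeed, the orbit of $\varphi$ is then finite. The elementary symmetric functions of this orbit have trivial monodromy and only algebraic singularities, so they are meromorphic on $\C$. They are admissible, they have period $1$ in cases (c) and (d), and at least one of them is not constant.

We shall use the following results. For an element $x$ of a totally disconnected locally compact group, the {\em scale} $s(x)$ is the minimum of $[U:U\cap x^{-1}Ux]$ over all compact open subgroups $U$. A subgroup attaining the minimum is called {\em tidy} for $x$. By (\cite{Wi2}, Theorem~3.1) this agrees with the original definition in \cite{Wi1}.

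\begin{Th}[Willis \cite{Wi1}]\label{willis}
The scale is locally constant, and $s(x^k)=s(x)^k$ for $k\ge1$. A subgroup tidy for $x$ is tidy for $x^{-1}$. The intersection of two subgroups tidy for $x$ is tidy for $x$.
\end{Th}

Let $U$ be tidy for $x$. The index in the definition of the scale is constant on $UxU$. So $U$ is also tidy for all elements close to $x$. Further,
$$s(x)^m\le[U:U\cap x^{-m}Ux^m]\le\Big[U:\bigcap_{j=0}^mx^{-j}Ux^j\Big]\le s(x)^m,$$
so the two subgroups of $U$ in this line coincide. Taking $m=2k$ and conjugating we get
\begin{equation}\label{convex}
x^kUx^{-k}\cap x^{-k}Ux^k\subset U\qquad(k\ge1).
\end{equation}

\subsection{The cases (a) and (b)}

Let $\psi\in\Psi$, and continue it to the right along the horizontal line. It remains a root of a fixed equation over $\C(\varphi)$. For large $C$ the simply connected set $\bar S\cap\{\Re u\ge C\}$ contains no corner, and $\varphi$ takes on it none of the finitely many singular values of the equation. So the root extends meromorphically to a neighborhood of this set.

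On the adjacent tiles the extension is algebraic over the corresponding $\C(\varphi_j)$, and we can repeat the argument with a larger $C$. After finitely many steps we obtain a single-valued function on $\{\Re u>C,\ |\Im u|<C'\}$, where $C'$ is prescribed and $C$ is large. The same holds to the left.

Let $x\in L$ be given by a loop $c$. The element $\alpha^{-k}x\alpha^k$ is given by going horizontally to $u_0+k$, around $c+k$, and back. By the above it fixes $\psi$ when $|k|$ is large. Thus $\alpha^{-k}x\alpha^k\to1$ as $k\to\pm\infty$. If $U$ is tidy for $\alpha$, then (\ref{convex}) gives $x\in U$. So $L\subset U$, which proves (\ref{goal}). \qed

\subsection{The cases (c) and (d)}

Here all elements of $T/\Z$ may have finite order. Instead of distant translations we use small ones.

Let $c$ be a path from $u_0$ to a point $p$ which ends with a segment and avoids $\Sigma$ except possibly at $p$. Given $\psi\in\Psi$, continue it along $c$ almost to $p$, once around a small circle about $p$ which misses $\Sigma$, and back. The result does not depend on the radius once this is small enough, depending on $\psi$. We obtain an element $\gamma$ of the closure of $L$, which we call an {\bf inertia element}. Conjugates of inertia elements by elements of $H$ are inertia elements. Let $I$ be the group they generate. For $\theta\in T$ write $x^\theta:=\hat\theta^{-1}x\hat\theta$.

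\begin{Lemma}\label{inertia}
The group $L$ lies in the closure of $I$. As $\theta\to0$ in $T\setminus\{0\}$, we have $x^\theta\to x$ for every $x\in H$, and $\gamma^\theta\to1$ for every inertia element $\gamma$.
\end{Lemma}

{\bf Proof.} Since $\C$ is simply connected, $L$ is generated by loops which go to one of our discs, make a loop inside it, and return. Finitely many given germs have, with all their branches, finitely many singular points in that disc. On these germs such a loop acts as a product of inertia elements. This proves the first statement.

If $x$ is given by $c$, then $x^\theta$ is given by $c+\theta$ with two short segments attached. The continuation of a fixed germ is not affected by a small deformation of the path. Hence $x^\theta\to x$.

Finally, let $\gamma$ belong to a path $c$ ending at $p$, and fix $\psi$. Near $p$ the continuation of $\psi$ is a branch of a finitely valued function with no singular point other than $p$. For small $\theta\ne0$, the element $\gamma^\theta$ continues a branch of the same function around a small circle about the nonsingular point $p+\theta$. So $\gamma^\theta\psi=\psi$. \qed

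\begin{Lemma}\label{compact}
For inertia elements $\gamma_1,\ldots,\gamma_m$, the elements $g^k\gamma_ig^{-k}$, $k\in\Z$, generate a relatively compact subgroup.
\end{Lemma}

{\bf Proof.} We first show: {\em if $U$ is tidy for $g$ and $\gamma\in U$ is an inertia element, then $g\gamma g^{-1}\in U$.}

Put $s=s(g)$. Choose representatives $x_1,\ldots,x_s\in H\cap U$ for the cosets of $U\cap g^{-1}Ug$ in $U$. Put $U':=\hat\theta U\hat\theta^{-1}$, so that $x\in U'$ means $x^\theta\in U$. Since $U$ is open and closed, Lemma~\ref{inertia} shows that for small $\theta\ne0$:
\begin{enumerate}
\item $U$ is tidy for $g^\theta$, i.e.\ $U'$ is tidy for $g$;
\item $x_i\in U'$, and $gx_i^{-1}x_jg^{-1}\notin U'$ for $i\ne j$;
\item $\gamma\in U'$ and $g\gamma g^{-1}\in U'$.
\end{enumerate}
By Theorem~\ref{willis}, $V:=U\cap U'$ is tidy for $g$. So $V\cap g^{-1}Vg$ has index $s$ in $V$. The subgroup $V\cap g^{-1}U'g$ contains it, and by property~2 has index at least $s$. Hence the two subgroups are equal. By property~3, $\gamma$ belongs to the second, and therefore to the first. So $g\gamma g^{-1}\in V\subset U$.

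The same argument applies to $g^{-1}$. By induction, a tidy subgroup which contains an inertia element contains all its conjugates by powers of $g$. For small $\theta\ne0$ the tidy subgroup $U'$ contains $\gamma_1,\ldots,\gamma_m$, and the lemma follows. \qed

Let $G_1$ be the closure of the group $H_1=L\langle g\rangle\langle\alpha\rangle$ given by the paths with $\delta\in\Z+\Z b$. We claim that $G_1$ is compactly generated. The group $H_1$ is an image of the fundamental group of $(\C\setminus\Sigma)/(\Z+\Z b)$. The surface $\C/(\Z+\Z b)$ is covered by finitely many small discs and, in case (c), two half-cylinders. On each of these sets there is a single-valued chart. Their pairwise intersections have finitely many components, and these stay path connected when $\Sigma$ is removed. Subdividing paths, we see that $H_1$ is generated by finitely many elements and by the monodromy groups of the covering sets. The latter groups have level $0$ and finite orbits, because they permute the roots of equations over a chart. They are therefore relatively compact. Adding a compact open subgroup we obtain a compact generating set of $G_1$.

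Let $V$ be the group of elements of $G_1$ of level $0$ which fix $\varphi$. It is compact and open, and it contains $\alpha$. By Lemma~\ref{inertia},
$$G_1=I\langle g\rangle V.$$
We now use the usual argument for Cayley-Abels graphs (cf.\ \cite{KM}). Let $M$ be a compact symmetric generating set of $G_1$ with $M=VMV$. Then $M=AV$ for a finite set $A\subset I\langle g\rangle$. From $VM=M$ we get $M^k=A^kV$ by induction, so $G_1=\langle A\rangle V$.

The elements of $A$ are words in $g$ and finitely many inertia elements. Thus $G_1=I_0\langle g\rangle V$, where $I_0$ is a group as in Lemma~\ref{compact}. In case (c) we have $g=1$, and in case (d) the level of $g$ is not zero. In both cases the elements of $G_1$ of level $0$ lie in the relatively compact set $I_0V$. This proves (\ref{goal}), and with it Proposition~\ref{global}. \qed

\section{Functions which depend algebraically on their translates}\label{trans}

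Let $\Phi$ be given by Proposition~\ref{global}. It is algebraically dependent on each $\varphi_j$, on its translates by $\Delta$, and on its reflections. Our goal is the following.

\begin{Prop}\label{weier}
The function $\Phi$ is a rational function of $u$ in case (a), of $e^{2\pi iu}$ in case (c), and of $u$ or of some $e^{\kappa u}$ in case (b). In case (d) it is elliptic or a rational function of some $e^{\kappa u}$.
\end{Prop}

We write $\Phi^\#=|\Phi'|/(1+|\Phi|^2)$ and call $\int(\Phi^\#)^2$ the {\em area} of $\Phi$ over a set. By Picard's theorem, a meromorphic function of finite area on $\C$ or $\C^*$ is rational. We also use the following estimate (\cite{H}, Theorem~6.1):
\begin{equation}\label{area}
\hbox{if the area over $\{|u-p|<r\}$ is at most $\pi/2$, then $\Phi^\#(p)\le1/r$.}
\end{equation}

\subsection{Constant limits of translates}

\begin{Lemma}\label{const}
Let $b\notin\R$, and let $\Phi$ be a non-constant meromorphic function on $\C$ with $\Phi(\cdot+1)\sim\Phi\sim\Phi(\cdot+b)$. Suppose that some sequence $\Phi(\cdot+u_k)$ converges locally uniformly to a constant in $\P^1$. Then either $\Phi$ is rational, or $\Phi(u)=\psi(e^{\kappa u})$ with $\kappa\ne0$ and $\psi$ meromorphic on $\C$.
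\end{Lemma}

{\bf Proof.} We may assume that the constant is $0$, and we pass to subsequences freely. Put $\omega_1=1$, $\omega_2=b$. There are a compact Riemann surface $X_1$, a holomorphic map $\Xi\colon\C\to X_1$ and rational functions $A_j$ on $X_1$ with $\Phi=A_0\circ\Xi$ and $\Phi(\cdot+\omega_j)=A_j\circ\Xi$. The maps $\Xi(\cdot+u_k)$ converge to a point at which all $A_j$ vanish. Choose a coordinate $\xi$ there with $A_0=\xi^e$, and put $\xi_k(u):=\xi(\Xi(u+u_k))$. These functions are defined on larger and larger discs and tend to $0$.

Let $e_j$ be the order of $A_j$ at $\xi=0$. Let $m_k(p)$ be the mean of the positive superharmonic function $-\log|\xi_k|$ over the disc of radius $R$ about $p$. Then $m_k(0)\to\infty$ and
$$e\,m_k(\omega_j)=e_j\,m_k(0)+O(1).$$
Means of a superharmonic function decrease as the radius grows. Hence each of $m_k(0)$, $m_k(\omega_j)$ is at most $(1+|\omega_j|/R)^2$ times the other. Since $R$ is arbitrary, $e_j=e$. Taking $e$-th roots we find invertible germs $f_1,f_2$ fixing $0$ with
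\begin{equation}\label{fe}
\xi_k(u+\omega_j)=f_j(\xi_k(u)),\qquad j=1,2.
\end{equation}
They commute, because $\xi_k$ is open. Put $\mu_j=f_j'(0)$.

{\em Case 1: some $|\mu_j|\ne1$.} By Koenigs' theorem this $f_j$ is linear in a suitable coordinate $\eta=\eta(\xi)$, and then so is the other germ. Fix a large $k$ and put $\eta_k=\eta\circ\xi_k$. The function $\eta_k'/\eta_k$ extends to an elliptic function all of whose poles have positive residues. So it is a constant $\kappa\ne0$. Thus $\Phi(u+u_k)=\xi(Ce^{\kappa u})^e$ on an open set, where $\xi(\cdot)$ is inverse to $\eta$. The identity persists on the half-plane where $Ce^{\kappa u}$ is small. This gives the second alternative.

{\em Case 2: $|\mu_1|=|\mu_2|=1$.} Let $M_k$ be the maximum of $|\xi_k'|$ on the parallelogram spanned by $\omega_1,\omega_2$. Differentiating (\ref{fe}), we see that $\xi_k'/M_k$ converges to a nonzero entire function with multipliers $\mu_1,\mu_2$. This function is bounded, hence equal to a constant $c_0\ne0$. So $\mu_1=\mu_2=1$, and
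$$f_j(\xi_k(0))-\xi_k(0)=M_kc_0\omega_j(1+o(1)).$$
It follows that
$$f_j(\xi)=\xi+c\,\omega_j\xi^{m+1}+\cdots,\qquad j=1,2,$$
with the same $c\ne0$ and $m\ge1$. For $Z(\xi):=-1/(mc\xi^m)$ we obtain
\begin{equation}\label{fatou}
Z(f_j^{\pm1}(\xi))=Z(\xi)\pm\omega_j+O(\xi).
\end{equation}
Fix a disc $B$ containing the parallelogram and the points $\pm\omega_j$ in its interior, and put $Z_0:=Z(\xi_k(0))$. As $k\to\infty$ we have $Z_0\to\infty$. Since $M_k=O(|\xi_k(0)|^{m+1})$, the difference $Z\circ\xi_k-Z_0$ stays bounded on $B$.

There is a constant $C$, depending only on $b$, with the following property. If $|Z_0|\ge C$, then every $\lambda\in\Z+\Z b$ with $|Z_0+\lambda|\ge|Z_0|$ is the end of a chain $0=\lambda_0,\lambda_1,\ldots,\lambda_N=\lambda$ with steps $\pm\omega_j$ and
$$|Z_0+\lambda_i|\ge|Z_0|/2,\qquad i\le C|Z_0+\lambda_i|.$$
To see this, let $Z_0+\lambda_i$ follow the ray through $Z_0$ outwards and then a circle about the origin.

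Define $\xi^{(i)}$ on $B$ by starting with $\xi^{(0)}=\xi_k$ and applying at each step the corresponding $f_j^{\pm1}$. Fix $k$ so large that the error in (\ref{fatou}) is at most $1/(4C)$ wherever $|Z(\xi)|\ge|Z_0|/4$, that $f_1^{\pm1},f_2^{\pm1}$ are defined and commute there, and that $|Z\circ\xi_k-Z_0|\le|Z_0|/8$ on $B$. By induction on $i$, the function $\xi^{(i)}$ is defined and
$$|Z\circ\xi^{(i)}-(Z_0+\lambda_i)|\le\frac{|Z_0|}8+\frac i{4C}\le\frac{|Z_0+\lambda_i|}2 .$$
Since $f_1$ and $f_2$ commute, each $\xi^{(i)}$ satisfies (\ref{fe}). So $\xi^{(i+1)}(u)=\xi^{(i)}(u+\lambda_{i+1}-\lambda_i)$ near $u=0$. By the identity theorem, $\Phi(u+u_k+\lambda_i)=\xi^{(i)}(u)^e$ on $B$. Hence $\Phi(u+u_k+\lambda)\to0$ uniformly on $B$ as $\lambda\to\infty$. Thus $\Phi$ tends to $0$ at infinity and is rational. \qed

\subsection{Proof of Proposition~\ref{weier}}

On each tile $\Phi$ takes every value a bounded number of times, as $\varphi_j$ does. In cases (c) and (d) this is understood modulo $\Z$. In case (a) the area of $\Phi$ over $\C$ is therefore finite, and in case (c) the area over $\C/\Z$ is finite. This settles these two cases.

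{\em Case (b).} The area over every horizontal strip of finite height is finite. By (\ref{area}), $\Phi^\#(u+k)\to0$ locally uniformly as $k\to\infty$. So Lemma~\ref{const} applies. If $\Phi=\psi(e^{\kappa u})$, the period $2\pi i/\kappa$ is not real, because the area over $S$ is finite. Hence a horizontal strip of finite height is a fundamental domain for this period. So $\psi$ has finite area and is rational.

{\em Case (d).} We first show that the area over unit discs is uniformly bounded. For $\Phi_1\sim\Phi_2$ put
$$d(\Phi_1,\Phi_2):=[K:\C(\Phi_1)]\,/\,[K:\C(\Phi_2)],$$
where $K$ is any common finite extension. This ratio is multiplicative and is preserved by the reflections. A reflection $\sigma$ interchanges $\Phi_1$ and $\sigma\Phi_1$, so $d(\Phi_1,\sigma\Phi_1)=1$. The translation by $b$ is a product of two reflections, so $d(\Phi,\Phi(\cdot+b))=1$.

Thus $\Phi$ and $\Phi(\cdot+b)$ come from two rational functions of the same degree on the compact Riemann surface of the field they generate. The two pull-backs of the spherical area form to this surface are cohomologous, so they differ by $dd^c$ of a smooth function. Therefore
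$$\Phi^\#(u+b)^2-\Phi^\#(u)^2=\nabla^2q(u)$$
with $q$ smooth, bounded and of period $1$. Put $m(y)=\int_0^1\Phi^\#(x+iy)^2dx$ and choose $M$ with $M''=m$. Then $M(y+2\ell)-M(y)$ is the sum of an affine and a bounded function. Hence
$$\int_{-2\ell}^{2\ell}(2\ell-|t|)\,m(y+t)\,dt=M(y+2\ell)-2M(y)+M(y-2\ell)$$
is bounded, which gives the uniform bound for the area.

Next we show that $\Phi^\#$ is bounded. Suppose $\Phi^\#(u_k)\to\infty$, and let $\theta\in T$, $r>0$. If the area over the disc of radius $2r$ about $u_k+\theta$ were at most $\pi/2$ for infinitely many $k$, then by (\ref{area}) the corresponding functions $\Phi(\cdot+u_k+\theta)$ would be equicontinuous near $0$. The relation $\Phi\sim\Phi(\cdot+\theta)$ defines a correspondence of $\P^1$ with finite fibres. So the functions $\Phi(\cdot+u_k)$ would be equicontinuous near $0$ as well, contrary to Marty's criterion. Hence this area exceeds $\pi/2$ for all large $k$. But $T\cap[0,1]$ is infinite, and we can take arbitrarily many disjoint discs of this kind. This contradicts the bound for the area.

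There are now two possibilities. Suppose first that, for some finite set $\Theta\subset T$ containing $0$ and some $c>0$, we have $\max_{\theta\in\Theta}\Phi^\#(u+\theta)\ge c$ for all $u$. Let $X_\Theta$ be the compact Riemann surface of the field generated by the $\Phi(\cdot+\theta)$, $\theta\in\Theta$. Fix a conformal metric on it. The derivative of the natural map $\C\to X_\Theta$ is bounded below, so the pull-back of the metric is complete and the map is a covering. Hence $X_\Theta$ is a torus and $\Phi$ is elliptic.

Otherwise there is a sequence $u_k$ with $\Phi^\#(u_k+\theta)\to0$ for every $\theta\in T$. Since $\Phi^\#$ is bounded, a subsequence of $\Phi(\cdot+u_k)$ converges. The spherical derivative of the limit vanishes on $T$, so the limit is constant. A periodic non-constant function is not rational, so Lemma~\ref{const} gives $\Phi=\psi(e^{\kappa u})$. We have $\Re\kappa=0$, since otherwise $\Phi(u)=\Phi(u\pm k)\to\psi(0)$ for one of the signs. The relation $\Phi(u)\sim\overline{\Phi(\bar u)}$ now reads $\psi(z)\sim\bar\psi(1/z)$. The right-hand side is meromorphic at $\infty$. So $\psi$ has no essential singularity there and is rational. \qed

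\subsection{Proof of Theorem~\ref{curve}}

By Proposition~\ref{weier}, $\varphi\sim\Phi_0$, where $\Phi_0$ is one of $u$, $e^{\kappa u}$, $\wp(u)$. For every $c\in\C$ the functions $\Phi_0(u)$ and $\Phi_0(c\pm u)$ satisfy a relation of degree at most $2$ in each of them. In case (d) all automorphisms of $Y$ have the form $u\mapsto c\pm u$. So they are all algebraic of bounded degree, and $Aut_a(Y)=O(2)$.

In the other cases let $z$ be a conformal coordinate which maps $Y$ onto a disc or a half-plane. In cases (a) and (c) we have $w\sim z$. Then all M\"obius automorphisms are algebraic of bounded degree, and $Aut_a(Y)=PSL_2(\R)$.

In case (b) take $z=e^{\pi u/\ell}$. Then $w\sim\log z$ or $w\sim z^\beta$ with $\beta\in\C^*$. If $\beta$ is rational, we again have $w\sim z$. Otherwise the function $\log z$ or $z^\beta$ has infinite monodromy at $0$ and at $\infty$, and none elsewhere. A M\"obius map which takes it to an algebraically dependent function must therefore preserve $\{0,\infty\}$. Thus $Aut_a(Y)$ consists of the automorphisms $u\mapsto c\pm u$ of the strip. They form the group $\R\rtimes\Z_2$ and have bounded degree. \qed

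\section{The Nash structure on $Aut_a(D)$}\label{nash}

We can now prove Theorem~\ref{main}. By Theorem~\ref{deg} there is $d$ such that $Aut_a(D)$ is the set of automorphisms of degree at most $d$.

{\bf Proof of statement 1.} Let $f_k\in Aut_a(D)$ converge to $f\in Aut(D)$. Normalize the equations of the components of $f_k$ so that their coefficient vectors have length $1$. Along a subsequence they converge to nonzero equations for the components of $f$. So $Aut_a(D)$ is closed, and hence it is a Lie subgroup. \qed

{\bf Proof of statements 2 and 3.} In the family of Lemma~\ref{family}, bijectivity of $f_a\colon D\to D$ is a first-order condition on $a$. So $Aut_a(D)=\{f_a\mid a\in A'\}$ for a semi-algebraic set $A'$. The map $a\mapsto C_v(f_a)$ is semi-algebraic. Therefore the sets
$$K:=C_v(Aut_a(D)),\qquad \{(C_v(f),z,f(z))\mid f\in Aut_a(D),\ z\in D\}$$
are semi-algebraic. Since $C_v$ is injective, the second set is the graph of an action of $K$ on $D$. The relation $x_3=x_1x_2^{-1}$ in $K$ says that $x_3(x_2(z))=x_1(z)$ for all $z\in D$. So it is semi-algebraic too.

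The map $C_v$ is an orbit map for the action on the frame bundle $D\times Gl(n)$. It thus has constant rank, and by Theorem~\ref{cartan} it is a real analytic embedding. Hence $K$ is a semi-algebraic real analytic submanifold, and its group law and its action are real analytic and semi-algebraic. So $K$ is an affine Nash group with a Nash action.

Finally, consider any Nash group structure on $Aut_a(D)$ for which the action is Nash. Then $C_v$ is a Nash bijection onto $K$ of constant rank, and therefore a Nash isomorphism. This gives uniqueness, and statement~3 for every $v$. \qed

\end{document}
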